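\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Observability of diffusion with unknown boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_t u=\cA u$ for a second order elliptic operator $\cA$ on a bounded domain $\Omega\subset\R^d$ and prescribe no boundary condition. We prove that the maximum principle alone implies the observability inequality
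\[
\|u(\tau)\|_\infty\le Ce^{C\tau^{-k}}\int_0^\tau\!\!\int_\omega |u|\,dx\,dt
\]
for every nonempty open $\omega\subset\Omega$ and every $\tau>0$, provided $\Omega$ has sufficiently wide interior cones. The inequality holds, with the same constants, for all Markovian boundary conditions, local or nonlocal, under which the particle does not stick to the boundary. For the Laplacian this is true if the half-angle of the cones exceeds $\arccos(d^{-1/2})$, and it fails at that angle. For a single diffusion with continuously varying jumps from the boundary, the critical half-angle is $\pi/4$ in every dimension. As a consequence, the distribution of such a diffusion can be steered exactly to equilibrium in arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator does not determine a diffusion on a domain. One must also say what happens at the boundary. The possibilities were listed by W.\ Feller \cite{feller} in dimension one and by A.\ Ventsel' \cite{ventsel} in higher dimensions: the particle may be killed or reflected, it may move along the boundary or stick to it, and it may jump back into the domain. Much of the later theory constructs the transition semigroup for one class of boundary conditions at a time, see \cite{taira}.

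Arendt, Kunkel and Kunze \cite{akk} did this, on rough domains, for the nonlocal condition
\begin{equation}\label{eq.bc}
u(z)=\int_\Omega u(x)\,\mu(z,dx)\qquad (z\in\partial\Omega),
\end{equation}
which describes the instantaneous return processes also studied in \cite{bp}. They obtained a holomorphic, compact, strong Feller semigroup $T_\mu$ on $L^\infty(\Omega)$ which converges exponentially fast. Thus $T_\mu$ shares the main qualitative features of the Dirichlet heat semigroup. One may ask how far this independence of the boundary condition goes.

We study this question for the \emph{observability} of the final state, discovered for Dirichlet conditions by Lebeau and Robbiano \cite{lr} and by Fursikov and Imanuvilov \cite{fi}: the values of a solution in a small open set bound the solution on the whole domain. By duality, a source acting in that set can bring the adjoint equation to rest in finite time. The classical proofs use the boundary condition to handle the boundary terms in a Carleman estimate. We show that the boundary condition need not be known at all.\medskip

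Our operator is
\[
\cA u=\sum_{i,j=1}^d a_{ij}D_iD_ju+\sum_{j=1}^d b_jD_ju+c_0u .
\]
For a unit vector $e$ we write $\Gamma(z,e,\theta,\rho)=\{x: |x-z|<\rho,\ (x-z)\cdot e>|x-z|\cos\theta\}$. The following two hypotheses are in force throughout.

\begin{hyp}\label{hyp1}
The set $\Omega\subset\R^d$, $d\ge2$, is bounded, open, connected and Dirichlet regular. The real symmetric matrix $a=(a_{ij})$ is Lipschitz continuous on $\Ob$, and $\eta|\xi|^2\le a(x)\xi\cdot\xi\le\eta^{-1}|\xi|^2$ for some $\eta\in(0,1]$. The functions $b_j,c_0\in L^\infty(\Omega)$ are real, and $c_0\le0$.
\end{hyp}

\begin{hyp}\label{hyp2}
There are $\theta\in(0,\frac\pi2)$ and $\rho\in(0,1]$ such that for every $x\in\Omega$ we have $\Gamma(x,e,\theta,\rho)\subset\Omega$ for some unit vector $e$.
\end{hyp}

A $C^1$ domain satisfies Hypothesis \ref{hyp2} for every $\theta<\frac\pi2$, and a Lipschitz domain with constant $L$ does so whenever $\cot\theta>L$. Reentrant corners and cracks are allowed.

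Put $W(\Omega)=\bigcap_{1<p<\infty}W^{2,p}_{\rm loc}(\Omega)$. A \emph{Markov extension} of $\cA$ is a semigroup $T$ of positive contractions on $L^\infty(\Omega)$ with two properties: it is the adjoint of a strongly continuous semigroup on $L^1(\Omega)$, and its (weak$^*$) generator $A_T$ satisfies $D(A_T)\subset W(\Omega)$ and $A_Tu=\cA u$. The definition does not mention the boundary. Since the state space is $\Omega$, the particle spends no time on $\partial\Omega$, and nothing else is required. The Dirichlet, Neumann, Robin and mixed heat semigroups are examples. So is $T_\mu$ for every \emph{return kernel}, by which we mean, as in \cite{akk}, a $\sigma(\mathscr M(\Omega),C_b(\Omega))$-continuous map $\mu$ from $\partial\Omega$ to the positive measures on $\Omega$ of mass at most one.

The inequality we are interested in is
\begin{equation}\label{eq.obs}
\|u(\tau)\|_{L^\infty(\Omega)}\le Ce^{C\tau^{-k}}\int_0^\tau\!\!\int_\omega|u(t,x)|\,dx\,dt .
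\end{equation}
Our main result reads as follows.

\begin{thm}\label{t.main}
There is an angle $\theta_0=\theta_0(d,\eta)<\frac\pi2$ with the following property. Suppose that $\theta>\theta_0$ and let $\omega\subset\Omega$ be open and nonempty. Then there are constants $C$ and $k$, depending only on $\Omega$, $\cA$ and $\omega$, such that \eqref{eq.obs} holds for all $\tau>0$ in each of the following cases.
\begin{enumerate}[(a)]
\item The function $u$ is a bounded solution of $\partial_tu=\cA u$ which is continuous on $(0,\tau]\times\Ob$, and for every $t$ the maximum of $|u(t,\cdot)|$ is attained at some point of $\Omega$.
\item We have $u(t)=T(t)f$, where $T$ is any Markov extension of $\cA$ and $f\in L^\infty(\Omega)$.
\end{enumerate}
For $\cA=\Delta$ one can take $\theta_0=\arccos(d^{-1/2})$. At this angle the conclusion fails, in both cases, on a convex domain.
\end{thm}

If the boundary condition \eqref{eq.bc} is fixed and the constants may depend on it, the threshold is different.

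\begin{thm}\label{t.mu}
Let $\cA=\Delta$.
\begin{enumerate}[(a)]
\item Suppose that $\theta>\frac\pi4$. For every return kernel $\mu$ and every nonempty open $\omega\subset\Omega$ there are $C$ and $k$ such that \eqref{eq.obs} holds for all $\tau>0$ and all orbits $u(t)=T_\mu(t)f$.
\item For every $\theta<\frac\pi4$ there are a convex domain $\Omega$ satisfying Hypothesis \ref{hyp2}, with $0\in\partial\Omega$, and a return kernel $\mu$ such that the following holds. Whenever $\tau>0$ and $0\notin\overline\omega$, there is no constant $C$ with $\|T_\mu(\tau)f\|_\infty\le C\int_0^\tau\int_\omega|T_\mu(t)f|$ for all $f$.
\end{enumerate}
\end{thm}

We compare these theorems with earlier work. First, the results known to us treat a given local boundary condition. Besides \cite{lr,fi}, we mention \cite{fggp} for Robin conditions with bounded coefficient and \cite{mms} for dynamic conditions with surface diffusion, both on smooth domains. For less regular domains, Apraiz, Escauriaza, Wang and Zhang \cite{aewz} treat the Dirichlet Laplacian on locally star-shaped Lipschitz domains, and Burq and Moyano \cite{bm} treat Dirichlet and Neumann conditions for Lipschitz metrics on $W^{2,\infty}$ domains. We know of no such result for \eqref{eq.bc} in dimension $d\ge2$. Theorem \ref{t.main} covers all Markov extensions with one constant, and it also covers the Feller semigroups on $C(\Ob)$ without sticking (Remark \ref{r.feller}). There is no energy identity or spectral decomposition behind it.

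Second, in case (a) the boundary condition may be nonlinear and may depend on time in an arbitrary way. For instance, the hypothesis holds if at each $(t,z)$ the value $u(t,z)$ is the integral of $u(t,\cdot)$ against some sub-probability measure on $\Omega$. It also holds for classical solutions of $\partial_\gamma u+\beta u=0$, where $\beta>0$ and $\gamma$ points outwards, with no regularity of $\beta$ or $\gamma$ in $(t,z)$.

Third, the geometric condition is forced by the nonlocal boundary conditions. The Dirichlet heat equation is observable on every bounded convex domain \cite{aewz}, and the properties of $T_\mu$ found in \cite{akk} hold on every Dirichlet regular set. By Theorem \ref{t.mu}(b), one acute corner can nevertheless destroy observability of $T_\mu$. Both critical angles are familiar from other problems. The half-angle $\arccos(d^{-1/2})$ is the one at which the mean exit time of Brownian motion from a cone becomes infinite \cite{burk}, and it governs the boundary Harnack principle with right-hand side \cite{ash}. The half-angle $\frac\pi4$ appears in Escauriaza's counterexample to backward uniqueness in cones, see \cite{ls}.

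We assume more regularity of $a$ than \cite{akk}, because unique continuation can fail for H\"older coefficients \cite{plis}. We do not claim that $k$ is optimal, or that $\theta_0$ is optimal for variable coefficients, and we leave the case $\theta=\frac\pi4$ of Theorem \ref{t.mu} open.\smallskip

The proof rests on two observations. If $\|u(t)\|_\infty$ decays at rate $\lambda$, the maximum principle forces $u$ to be large at a point whose distance from the boundary is at least of order $\lambda^{-1/2}$. From that point on only the equation is used, and information reaches $\omega$ along a cone with a loss $\exp(C\lambda^{\alpha/2})$, where $\alpha<2$. The decay outweighs this loss. The passage to an elliptic equation in one more variable goes back to \cite{lr}. We carry it out with Tychonoff's series, following the transmutation idea of Ervedoza and Zuazua \cite{ez}. The time weight $\exp(-t^{-k})$ is modeled on \cite{fi}.\smallskip

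Section 2 collects what we need about Markov extensions, and Section 3 contains the estimate near the boundary. Section 4 deals with the elliptic equation. In Section 5 we prove the positive parts of Theorems \ref{t.main} and \ref{t.mu} and deduce controllability. The counterexamples are constructed in Section 6.

\section{Markov extensions}

Functions are real valued unless they are visibly complex, and $\|\cdot\|$ is the supremum norm. A \emph{solution} is a bounded function $u$ on $(0,\tau]\times\Omega$ which has one time derivative and two space derivatives in $L^p_{\rm loc}$ for all $p<\infty$ and satisfies $\partial_tu=\cA u$. Solutions are continuous. We write
\[
M(t)=\|u(t,\cdot)\|,\qquad \Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta\}.
\]
We freely use interior $L^p$ estimates and the strong maximum principle for elliptic and parabolic equations, see \cite{gt,lieb}.

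Let $A_0$ be the Dirichlet realization of $\cA$, with domain $\{u\in C_0(\Omega)\cap W(\Omega):\cA u\in L^\infty(\Omega)\}$, and put $R_0(\lambda)=(\lambda-A_0)^{-1}$. For $\lambda>0$ the operator $\lambda R_0(\lambda)$ is a positive contraction on $L^\infty(\Omega)$, and it tends strongly to the identity on $C_0(\Omega)$ as $\lambda\to\infty$, see \cite[Section 3]{akk} and \cite[Theorem 4.1]{as}. It follows that
\begin{equation}\label{eq.pointwise}
\lambda R_0(\lambda)g\to g\quad\text{pointwise in $\Omega$, for every } g\in C(\Ob).
\end{equation}
Indeed, given $x$, choose $\zeta\in C_c(\Omega)$ with $0\le\zeta\le1=\zeta(x)$ and use $|\lambda R_0(\lambda)((1-\zeta)g)|\le\|g\|(1-\lambda R_0(\lambda)\zeta)$.

For a return kernel $\mu$, let $A_\mu$ be the restriction of $\cA$ to those $u\in C(\Ob)\cap W(\Omega)$ which satisfy $\cA u\in L^\infty(\Omega)$ and \eqref{eq.bc}. By \cite[Theorem 1.3 and Section 5]{akk}, it generates a holomorphic semigroup $T_\mu$ of positive contractions whose kernels are absolutely continuous. In particular, its orbits are continuous on $(0,\infty)\times\Ob$ and satisfy \eqref{eq.bc}.

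\begin{lem}
The semigroup $T_\mu$ is a Markov extension. The orbits of every Markov extension are solutions.
\end{lem}

\begin{proof}
As the kernels have densities, $T_\mu(t)=S(t)^*$ for a contraction semigroup $S$ on $L^1(\Omega)$ which is norm continuous for $t>0$. The Laplace transform of $S$ has dense range, since its adjoint $(\lambda-A_\mu)^{-1}$ is injective. On this range $S$ is strongly continuous at $0$. This proves the first claim.

For the second, put $u_h(t)=h^{-1}\int_t^{t+h}T(s)f\,ds$. Then $u_h(t)\in D(A_T)$ and $\cA u_h(t)=h^{-1}(T(t+h)f-T(t)f)=\partial_tu_h(t)$. By interior elliptic estimates $u_h$ is a solution. Since $\|u_h\|\le\|f\|$, interior parabolic estimates allow us to let $h\to0$.
\end{proof}

The next proposition is all that we will use about cases (a) and (b) of Theorem \ref{t.main}.

\begin{prop}\label{p.average}
Let $u$ be as in (a) or (b) of Theorem \ref{t.main}. Then $M$ is nonincreasing. Moreover, let $0\le\psi\in D(A_0)$ with $\cA\psi\in C(\Ob)$, let $m\ge0$ and $0<h<t\le\tau$. If $|u|\le m+\cA\psi$ on $[t-h,t]\times\Omega$, then
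\[
M(t)\le m+\|\psi\|/h .
\]
\end{prop}

\begin{proof}
Case (a). If the maximum of $|u|$ over $[s,t]\times\Ob$ is attained at a time $r>s$, then it is attained at a point of $\{r\}\times\Omega$. By the strong maximum principle it is also attained at time $s$. Hence $M$ is nonincreasing. On $[t-h,t]\times\Ob$ consider
\[
z_\pm(r,x)=(r-t+h)(\pm u(r,x)-m)+\psi(x)-\|\psi\| .
\]
Then $z_\pm\le0$ for $r=t-h$, and
\[
(\partial_r-\cA)z_\pm=\pm u-m-\cA\psi+c_0\big((r-t+h)m+\|\psi\|\big)\le0 .
\]
Suppose that $\max(z_+,z_-)$ has a positive maximum. Since $\psi\ge0$ vanishes on $\partial\Omega$ and $|u(r,\cdot)|$ attains its maximum in $\Omega$, this maximum is attained at a point of $(t-h,t]\times\Omega$. That contradicts the strong maximum principle. So $z_\pm(t,\cdot)\le0$, which gives the claim.\smallskip

Case (b). Here $M$ is nonincreasing because $T$ is contractive. Let $R(\lambda)$ be the resolvent of $A_T$. The function $v=R(\lambda)\psi-R_0(\lambda)\psi$ solves $\lambda v=\cA v$ and is bounded below by $-R_0(\lambda)\psi\in C_0(\Omega)$. Hence $v\ge0$ by the maximum principle. For $\varphi=\lambda R(\lambda)\psi$ we therefore have
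\[
A_T\varphi=\lambda(\varphi-\psi)\ge\lambda(\lambda R_0(\lambda)\psi-\psi)=\lambda R_0(\lambda)\cA\psi .
\]
The operator $J=\int_0^hT(s)\,ds$ is positive and weak$^*$ continuous, and $JA_T\varphi=T(h)\varphi-\varphi\le\|\psi\|$. Letting $\lambda\to\infty$ and using \eqref{eq.pointwise}, we find $J\cA\psi\le\|\psi\|$. Finally,
\[
|u(t)|\le T(s)|u(t-s)|\le m+T(s)\cA\psi\qquad(0<s<h),
\]
and we integrate over $s$.
\end{proof}

\begin{rem}\label{r.feller}
Consider a strongly continuous semigroup of positive contractions on $C(\Ob)$ whose generator has its domain in $W(\Omega)$ and acts as $\cA$ in $\Omega$. Suppose that, for every starting point, the transition probabilities give no mass to $\partial\Omega$ at almost every time. The proof of case (b) applies with dominated convergence in place of weak$^*$ continuity. Hence Theorem \ref{t.main} holds for these semigroups too, with the same constants.
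\end{rem}

\begin{rem}
Monotonicity of $M$ alone does not imply \eqref{eq.obs}. If $\Omega\subset\{x_1>0\}$ and $0\in\partial\Omega$, then $u=e^{-nt-nx_1}\cos(\sqrt{n^2+n}\,x_2)$ solves the heat equation and has $M(t)=e^{-nt}$. For $\tau<\inf_\omega x_1$ and large $n$ it violates \eqref{eq.obs}. This function satisfies the sticky condition $\partial_tu=\partial_{x_1}u$ on $\{x_1=0\}$.
\end{rem}

\section{The boundary layer}

In this section we show that a solution which is concentrated within distance $\delta$ of the boundary loses a fixed fraction of its norm in a time of order $\delta^2$. From now on, $C$ and $c$ denote positive constants which do not depend on $u$, $\delta$ or $\tau$. We begin by moving the vertex of a cone.

\begin{lem}\label{l.shift}
Let $0<\theta'<\theta$ and $c=\frac12\sin(\theta-\theta')$. If $0<\delta\le\rho$ and $x\in\Omega_\delta$, then $\Gamma(x-c\delta e,e,\theta',\rho/2)\subset\Omega$ for some unit vector $e$.
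\end{lem}

\begin{proof}
Take $e$ from Hypothesis \ref{hyp2} and let $\xi\in\Gamma(0,e,\theta',\rho/2)$. If $|\xi|\le\delta/2$, then $|\xi-c\delta e|<\delta$. Otherwise $|\xi|\sin(\theta-\theta')>c\delta$, so that $\xi-c\delta e\in\Gamma(0,e,\theta,\rho)$. In both cases $x+\xi-c\delta e\in\Omega$.
\end{proof}

\begin{lem}\label{l.barrier}
Suppose that $\cos^2\theta<\eta^2/d$. There is $C\ge1$ such that for every small $\delta>0$ there is $\psi\in D(A_0)$ with $\cA\psi\in C(\Ob)$ and
\[
0\le\psi\le C\delta^2,\qquad \cA\psi\ge1\ \text{ on }\Omega\setminus\Omega_\delta,\qquad \cA\psi\ge1-C\ \text{ on }\Omega .
\]
\end{lem}

\begin{proof}
Choose $\theta'<\theta''<\theta$ such that $\gamma=\cos^2\theta'<\eta^2/d$. The set $\mathscr C$ of all pairs $(z,e)$ with $\Gamma(z,e,\theta'',\rho/2)\subset\Omega$ is compact. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $(z,e)\in\mathscr C$ and $\delta<\rho/6$ put
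\[
w_{z,e}(x)=\chi(|x-z|/\delta)\big(((x-z)\cdot e)^2-\gamma|x-z|^2\big)\quad\text{for }x\in\Gamma(z,e,\theta',\rho/2),
\]
and $w_{z,e}=0$ elsewhere. The function $w=\max_{\mathscr C}w_{z,e}$ belongs to $C_0(\Omega)$ and is at most $4\delta^2$. By Lemma \ref{l.shift}, every point of $\Omega$ lies on the axis of a cone from $\mathscr C$, as close to the vertex as we wish. Hence $w>0$ in $\Omega$.

On the open set $P=\{w_{z,e}>0\}$ the function $w_{z,e}$ is smooth. In $P\cap B(z,\delta)$ we have
\[
\cA w_{z,e}=2\,ae\cdot e-2\gamma\tr a+O(\delta)\ge2(\eta-\gamma d/\eta)+O(\delta)\ge2c_1>0
\]
for small $\delta$. The rest of $P$ lies in $\Omega_{c\delta}$, where $c=\sin(\theta''-\theta')$, and there $|\cA w_{z,e}|\le C$. Put $\lambda=c_1/(4\delta^2)$. For a suitable $C_1$, choose $f\in C(\Ob)$ with $-C_1\le f\le c_1$ which equals $c_1$ outside $\Omega_{c\delta/2}$ and $-C_1$ on $\Omega_{c\delta}$. Then $(\cA-\lambda)w_{z,e}\ge f$ in $P$.

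Let $\psi=-R_0(\lambda)f$, so that $\|\psi\|\le C\delta^2$ and $\cA\psi=f+\lambda\psi$. We claim that $\psi\ge w$. Otherwise $w-\psi$ has a positive maximum at some $x_0\in\Omega$. Choose $(z,e)$ with $w_{z,e}(x_0)=w(x_0)>0$. Then $w_{z,e}-\psi$ has a positive maximum at $x_0$ and is a subsolution of $\cA-\lambda$ near $x_0$. This contradicts the strong maximum principle. Thus $\psi\ge0$ and $\cA\psi\ge f$. The function $\psi/c_1$ has the required properties with $c\delta/2$ in place of $\delta$.
\end{proof}

\begin{defn}
A solution has the \emph{layer property} with constants $\kappa,\delta_0>0$ and $\eps\in(0,1)$ if $M$ is nonincreasing and the following holds whenever $0<\delta\le\delta_0$ and $\kappa\delta^2<t\le\tau$:
\[
|u|\le\tfrac12M(t-\kappa\delta^2)\ \text{ on }[t-\kappa\delta^2,t]\times\Omega_\delta\quad\Longrightarrow\quad M(t)\le(1-\eps)M(t-\kappa\delta^2).
\]
\end{defn}

\begin{prop}\label{p.layer}
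\begin{enumerate}[(a)]
\item If $\cos^2\theta<\eta^2/d$, then all functions $u$ in (a) and (b) of Theorem \ref{t.main} have the layer property, with constants depending only on $\Omega$ and $\cA$.
\item Let $\cA=\Delta$ and let $\mu$ be a return kernel. For any value of $\theta$, the orbits of $T_\mu$ have the layer property, with constants depending only on $\Omega$ and $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
By homogeneity we may assume that $M(t-\kappa\delta^2)=1$ and that $|u|\le\frac12$ on $[t-\kappa\delta^2,t]\times\Omega_\delta$.

(a) Take $\psi$ and $C$ from Lemma \ref{l.barrier} and put $\kappa=2C$, $\eps=1/(4C)$. The function $1-2\eps+2\eps\cA\psi$ is at least $1$ outside $\Omega_\delta$ and at least $\frac12$ everywhere. So it dominates $|u|$ on $[t-\kappa\delta^2,t]\times\Omega$. Proposition \ref{p.average} gives $M(t)\le1-2\eps+2\eps C/\kappa=1-\eps$.\smallskip

(b) Take $\kappa=1$. The measures $\mu(z)$ form a weakly compact set, which is tight by Prokhorov's theorem. Hence $\mu(z,\Omega\setminus\Omega_\delta)\le\frac12$ for all $z$ and all small $\delta$. By \eqref{eq.bc} we have $|u|\le\frac34$ on $[t-\delta^2,t]\times\partial\Omega$. Comparison with the heat semigroup $e^{s\Delta}$ on $\R^d$ yields
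\[
|u(t,x)|\le\tfrac34+\tfrac14\big(1-e^{\delta^2\Delta}\one_{\Omega_\delta}(x)\big).
\]
By Hypothesis \ref{hyp2}, the set $\Omega_\delta$ contains a ball of radius $\delta$ within distance $C\delta$ of $x$. So $e^{\delta^2\Delta}\one_{\Omega_\delta}\ge c$ on $\Omega$, and $M(t)\le1-c/4$.
\end{proof}

\section{Propagation of smallness in cones}

We now consider the elliptic operator $\mathscr L=\cA+\partial_y^2$ on $\Omega\times\R$. The following three-ball inequality is classical. We include the proof because we need to know that the exponent is linear in the width of the outer shell.

\begin{lem}\label{l.three}
There are $c_*=c_*(d,\eta)>0$ and $R_*>0$ such that for every $\sigma\in(0,\frac14]$ there is a constant $C_\sigma$ with the following property. If $U$ is a bounded solution of $\mathscr LU=0$ in a ball $B\subset\Omega\times\R$ of radius at most $R_*$, and if $0<\vartheta\le c_*\sigma$, then
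\[
\sup_{(1-\sigma)B}|U|\le C_\sigma\Big(\sup_{\frac12B}|U|\Big)^{\vartheta}\Big(\sup_B|U|\Big)^{1-\vartheta}.
\]
\end{lem}

\begin{proof}
Rescale $B$ to the unit ball, with variable $X$. If $R_*$ is small, the operator becomes $\dv(\tilde a\nabla\,\cdot\,)$ plus lower order terms with coefficients bounded by $1$, and $\tilde a$ has Lipschitz constant at most $1$. Let $\phi=e^{-\beta|X|}$ and $p=\tilde aX\cdot X/|X|^2$. We recall the usual computation for the Carleman estimate, cf.\ \cite{fi}. Let $v\in H^2$ have compact support in $\frac18<|X|<1$, and put $w=e^{s\phi}v$. Up to a term $O_\beta(s)|w|$, the function $e^{s\phi}\dv(\tilde a\nabla v)$ is the sum of
\[
F_1=\dv(\tilde a\nabla w)+s^2\beta^2\phi^2p\,w\quad\text{and}\quad F_2=-2s\big(\tilde a\nabla\phi\cdot\nabla w+\beta^2\phi p\,w\big).
\]
Integrating by parts and dropping the term $2s\beta^2\int\phi\,(\tilde aX\cdot\nabla w)^2|X|^{-2}\ge0$, we obtain
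\begin{align*}
\int F_1F_2\ge{}&s\int\phi\big(\beta^2p\,\tilde a\nabla w\cdot\nabla w-C\beta|\nabla w|^2\big)\\
&+s^3\int\phi^3\big(\beta^4p^2-C\beta^3\big)w^2-C_\beta s\int|w||\nabla w| ,
\end{align*}
where $C=C(d,\eta)$. Only first derivatives of $\tilde a$ enter. Fix $\beta=\beta(d,\eta)$ large. For $s\ge s_0$ we get $s\int|\nabla w|^2+s^3\int w^2\le C\int e^{2s\phi}|\mathscr Lv|^2$, the lower order terms being absorbed on the left.

Apply this to $v=\zeta U$, where $\zeta$ equals $1$ for $\frac13\le|X|\le1-\frac\sigma4$ and is supported in $\frac14\le|X|\le1-\frac\sigma8$. We have $\phi\le1$, and $\phi$ drops by at least $c\sigma$ between the radii $1-\frac\sigma2$ and $1-\frac\sigma4$, with $c=\beta e^{-\beta}/4$. Interior gradient estimates therefore give
\[
\|U\|_{L^2((1-\sigma/2)B)}\le C_\sigma\Big(e^{s}\sup_{\frac12B}|U|+e^{-c\sigma s}\sup_B|U|\Big)\qquad(s\ge s_0).
\]
Optimizing in $s$ and using local boundedness, we obtain the claim for $\vartheta=c\sigma/(1+c\sigma)\ge c\sigma/2$. It then holds for all smaller $\vartheta$.
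\end{proof}

We fix $K=K(d,\eta)\ge2$ with $\sqrt K\ge4/c_*$ and put $\theta_1=\arcsin(1-\frac1{4K})$.

\begin{prop}\label{p.cone}
Suppose that $\theta>\theta_1$, or that $\cA=\Delta$ and $\theta>\frac\pi4$. Let $\omega\subset\Omega$ be open and nonempty. There is $\alpha\in(\frac43,2)$ such that for every $C_0$ there is a constant $C$ with the following property. Let $\delta>0$ be small and let $U$ solve $\mathscr LU=0$ in $\Omega\times(-1,1)$. Assume that
\begin{equation}\label{eq.growth}
|U(x,y)|\le C_0\exp\big(C_0(|y|/\delta)^{4/3}\big)\quad\text{and}\quad|U(x_*,0)|\ge\tfrac14\ \text{ for some }x_*\in\Omega_\delta .
\end{equation}
Then $\|U\|_{L^1(\omega\times(-1,1))}\ge\exp(-C\delta^{-\alpha})$.
\end{prop}

\begin{proof}
Choose $\theta'<\theta$ with $\theta'>\theta_1$ or $\theta'>\frac\pi4$, respectively. By Lemma \ref{l.shift} we have $x_*=z+r_0e$, where $r_0=c\delta$ and $\Gamma(z,e,\theta',\rho/2)\subset\Omega$. For $0<r\le\rho/4$, let $B(r)$ be the ball with center $(z+re,0)$ and radius $r\sin\theta'$. It lies in $\Omega\times(-1,1)$, and
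\begin{equation}\label{eq.ball}
\sup_{B(r)}|U|\le C_0\exp\big(C_0(r/\delta)^{4/3}\big).
\end{equation}
We first show that, for some $c'>0$ independent of $\delta$,
\begin{equation}\label{eq.deep}
\sup_{\Omega_{c'}\times[-1/2,1/2]}|U|\ge\exp(-C\delta^{-\alpha}).
\end{equation}

Suppose that $\theta'>\theta_1$. Put $r_j=K^jr_0$ and $B_j=B(r_j)$ for $0\le j\le J$, where $J$ is the last index with $r_J\le\min(\rho/4,R_*)$. Let $\sigma=1/(4K)$. Since
\[
r_{j+1}-r_j+\tfrac12r_j=(1-2\sigma)r_{j+1}\le(1-\sigma)r_{j+1}\sin\theta',
\]
we have $\frac12B_j\subset(1-\sigma)B_{j+1}$. We apply Lemma \ref{l.three} in $B_{j+1}$ with $\vartheta=K^{-3/2}\le c_*\sigma$. For $N_j=\log^+(1/\sup_{\frac12B_j}|U|)$ it gives, together with \eqref{eq.ball},
\[
K^{-3/2}N_{j+1}\le N_j+CK^{4j/3}.
\]
Thus $K^{-3j/2}N_j$ increases by at most $CK^{-j/6}$ in each step. As $N_0\le\log4$, we get $N_J\le CK^{3J/2}\le C\delta^{-3/2}$. Since $r_J\ge c$, this is \eqref{eq.deep} with $\alpha=\frac32$.\smallskip

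Now suppose that $\cA=\Delta$ and $\theta'>\frac\pi4$. Choose $\beta$ with $\frac\pi4<\beta<\min(\theta',\frac{3\pi}8)$ and put $\alpha=\pi/(2\beta)$. The restriction of a bounded harmonic function on a ball to a diameter extends holomorphically to the complex disc with that diameter. On a smaller concentric disc the extension is bounded by a multiple of the supremum over the ball. Both facts are read off from the Poisson kernel. The discs with center $r\in(0,\rho/4]$ and radius $r\sin\beta$ cover the sector
\[
\Sigma=\{\zeta:0<|\zeta|<\rho/16,\ |\arg\zeta|<\beta\}.
\]
Hence $F(r)=U(z+re,0)$ extends holomorphically to $\Sigma$, and \eqref{eq.ball} gives $|F(\zeta)|\le C\exp(C(|\zeta|/\delta)^{4/3})$. Because $\frac43\beta<\frac\pi2$, the function $\tilde F(\zeta)=F(\zeta)\exp(-C_1(\zeta/\delta)^{4/3})$ is bounded by $C$ on $\Sigma$ if $C_1$ is large. Moreover, $|\tilde F(r_0)|\ge c$.

Let $I=[\rho/32,\rho/16)$. The map $\zeta\mapsto\zeta^\alpha$ takes $\Sigma$ to a half disc, so the harmonic measure of $I$ in $\Sigma\setminus I$, seen from $r_0$, is at least $c\delta^\alpha$. The two constants theorem yields $\sup_I|F|\ge\sup_I|\tilde F|\ge\exp(-C\delta^{-\alpha})$. This proves \eqref{eq.deep}.\smallskip

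Finally, $\Omega$ is connected. Applying Lemma \ref{l.three} along finitely many fixed chains of balls which start in $\omega\times(-1,1)$, and using local boundedness, we find a fixed $\vartheta\in(0,1)$ such that
\[
\sup_{\Omega_{c'}\times[-1/2,1/2]}|U|\le C\|U\|_{L^1(\omega\times(-1,1))}^{\vartheta}\|U\|^{1-\vartheta}.
\]
Since $\|U\|\le\exp(C\delta^{-4/3})$, the claim follows from \eqref{eq.deep}.
\end{proof}

\section{Observability and its consequences}

We now combine the two preceding sections.

\begin{thm}\label{t.obs}
Suppose that $\theta>\theta_1$, or that $\cA=\Delta$ and $\theta>\frac\pi4$. Let $\omega\subset\Omega$ be open and nonempty. Then every solution with the layer property satisfies \eqref{eq.obs}, where $C$ and $k$ depend only on $\Omega$, $\cA$, $\omega$ and the constants $\kappa,\eps,\delta_0$.
\end{thm}

\begin{proof}
Take $\alpha$ from Proposition \ref{p.cone} and fix $k\ge3$ with $(k+1)\alpha/2<k$. As $M$ is nonincreasing, it suffices to treat small $\tau$, and we may assume $M(\tau)>0$.\smallskip

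\emph{Step 1. We find a point, not too close to $\partial\Omega$, at which $u$ is large.} Choose $t_0\in(0,\tau/2]$ such that
\begin{equation}\label{eq.t0}
e^{-t^{-k}}M(t)\le e^{\eps/4}e^{-t_0^{-k}}M(t_0)\qquad(0<t\le\tau/2).
\end{equation}
Normalize $u$ by $M(t_0)=1$, and put
\[
\lambda=k(2/t_0)^{k+1},\qquad\delta^2=\frac{\eps}{4\kappa\lambda},\qquad h=t_0/4 .
\]
For small $\tau$, the number $\delta$ is small and $(\kappa+2)\delta^2\le h$. By \eqref{eq.t0} we have $M(t)\le e^{\eps/4+\lambda(t_0-t)}$ on $[t_0/2,t_0]$. In particular, $1\le M(t_0-\kappa\delta^2)\le e^{\eps/2}$, so that $(1-\eps)M(t_0-\kappa\delta^2)<M(t_0)$. The layer property therefore provides $t_*\in[t_0-\kappa\delta^2,t_0]$ and $x_*\in\Omega_\delta$ with $|u(t_*,x_*)|\ge\frac12$. Moreover,
\begin{equation}\label{eq.M}
M(t_*+s)\le2e^{\lambda|s|}\qquad(|s|\le h).
\end{equation}
Interior estimates on $(t_*-2\delta^2,t_*+\delta^2]\times B(x_*,\delta)$ give $|u(t_*+s,x_*)-u(t_*,x_*)|\le C(|s|/\delta^2)^{1/2}$ for $|s|\le\delta^2$. Together with \eqref{eq.M}, this yields
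\begin{equation}\label{eq.holder}
|u(t_*+s,x_*)-u(t_*,x_*)|\le C(\lambda|s|)^{1/2}e^{\lambda|s|}\qquad(|s|\le h).
\end{equation}

\emph{Step 2. We pass to an elliptic equation.} Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, $\chi=1$ on $[-\frac12,\frac12]$ and $|\chi^{(n)}|\le C^{n+1}(n!)^{5/4}$. Let $\Lambda=N\lambda$, where the constant $N\ge1$ is chosen below, and define
\[
g(s)=\frac{\Lambda}{\sqrt\pi}e^{-\Lambda^2s^2}\chi(s/h),\qquad G(s,y)=\sum_{n=0}^\infty g^{(n)}(s)\frac{y^{2n}}{(2n)!}.
\]
Cauchy's estimate on circles of radius $\sqrt n$ shows that the $n$th derivative of $e^{-s^2}$ is bounded by $C^{n+1}(n!)^{1/2}e^{-s^2/2}$. As $1/h\le\Lambda$, it follows that
\[
|g^{(n)}(s)|\le(C\Lambda)^{n+1}(n!)^{\nu}e^{-\Lambda^2s^2/2},
\]
with $\nu=\frac12$ for $|s|\le h/2$ and $\nu=\frac54$ otherwise. So $G$ is smooth, vanishes for $|s|\ge h$, and satisfies $\partial_y^2G=\partial_sG$. Using $(2n)!\ge(n!)^2$, we obtain
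\[
|G(s,y)|\le C\Lambda e^{-\Lambda^2s^2/2}\exp\big(C(\Lambda y^2)^{1/(2-\nu)}\big).
\]
For $|s|\ge h/2$ and $|y|\le1$, the last factor is at most $e^{C\Lambda^{4/3}}\le e^{\Lambda^2s^2/4}$. Indeed, $\Lambda^{2/3}h^2\ge t_0^{-2/3}/16$ is large for small $\tau$. Altogether,
\begin{equation}\label{eq.G}
|G(s,y)|\le C\Lambda e^{-\Lambda^2s^2/4}\exp\big(C(\Lambda y^2)^{2/3}\big)\qquad(|y|\le1).
\end{equation}
Now put
\[
U(x,y)=\int_{-h}^hG(s,y)\,u(t_*+s,x)\,ds .
\]
An integration by parts in $s$ gives $\mathscr LU=0$. By \eqref{eq.holder}, the value $U(x_*,0)$ differs from $u(t_*,x_*)\int g$ by at most $CN^{-1/2}$. We fix $N$ such that this is at most $\frac18$. Since $\int g\ge\frac34$ for small $\tau$, we have $|U(x_*,0)|\ge\frac14$. As $\Lambda$ is a fixed multiple of $\delta^{-2}$, the estimates \eqref{eq.M} and \eqref{eq.G} show that $U$ satisfies \eqref{eq.growth}.\smallskip

\emph{Step 3. Conclusion.} Write $I(u)=\int_0^\tau\int_\omega|u|$. By Proposition \ref{p.cone} and \eqref{eq.G},
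\[
\exp(-C\delta^{-\alpha})\le\|U\|_{L^1(\omega\times(-1,1))}\le\exp(C\delta^{-4/3})I(u).
\]
Removing the normalization, we get $M(t_0)\le\exp(Ct_0^{-(k+1)\alpha/2})I(u)$. Hence, by \eqref{eq.t0} and the choice of $k$,
\[
e^{-(2/\tau)^k}M(\tau/2)\le e^{\eps/4}\exp\big(Ct_0^{-(k+1)\alpha/2}-t_0^{-k}\big)I(u)\le CI(u).
\]
Since $M(\tau)\le M(\tau/2)$, this is \eqref{eq.obs}.
\end{proof}

\begin{proof}[Proof of the positive parts of Theorems \ref{t.main} and \ref{t.mu}]
In general, take $\theta_0=\max\{\theta_1,\arccos(\eta/\sqrt d)\}$. For $\cA=\Delta$, take $\theta_0=\arccos(d^{-1/2})\ge\frac\pi4$. Theorem \ref{t.main} then follows from Proposition \ref{p.layer}(a) and Theorem \ref{t.obs}. Theorem \ref{t.mu}(a) follows in the same way from Proposition \ref{p.layer}(b).
\end{proof}

The semigroup $S$ on $L^1(\Omega)$ whose adjoint is $T$ governs the distribution of the particle. The usual duality argument shows that it can be controlled from $\omega$.

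\begin{cor}\label{c.control}
Let $T=S^*$ be a Markov extension covered by Theorem \ref{t.main} or Theorem \ref{t.mu}(a). For every $\tau>0$ and $g\in L^1(\Omega)$ there is $v\in L^\infty((0,\tau)\times\Omega)$, vanishing outside $\omega$, such that $\|v\|\le Ce^{C\tau^{-k}}\|g\|_{L^1}$ and
\begin{equation}\label{eq.null}
S(\tau)g+\int_0^\tau S(\tau-t)v(t)\,dt=0 .
\end{equation}
If $S$ has an invariant density $g_\infty$, then the right-hand side can be replaced by $g_\infty$, with $\|g-g_\infty\|_{L^1}$ in the estimate.
\end{cor}

\begin{proof}
By \eqref{eq.obs}, the map $T(\cdot)f|_{(0,\tau)\times\omega}\mapsto-\int_\Omega g\,T(\tau)f$ is a well defined functional on a subspace of $L^1((0,\tau)\times\omega)$, of norm at most $Ce^{C\tau^{-k}}\|g\|_{L^1}$. By the Hahn--Banach theorem it is given by a bounded function $\tilde v$. Then $v(t)=\tilde v(\tau-t)$ satisfies \eqref{eq.null}. For the last claim, apply this to $g-g_\infty$.
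\end{proof}

If $c_0=0$ and every $\mu(z)$ is a probability measure, then by \cite[Section 5]{akk} the return process has an invariant density, which is approached exponentially fast. Corollary \ref{c.control} says that a source in $\omega$, which may change sign, brings every initial density exactly to this equilibrium in any prescribed time.

\section{Counterexamples at a conical point}

In this section $\cA=\Delta$. Let $\Gamma=\{x:x_1>|x|\cos\theta\}$ and let $\Omega$ be the interior of the convex hull of $\{0\}\cup B(e_1,\sin\theta)$. This convex domain is contained in $\Gamma\cap B(0,2)$ and coincides with $\Gamma$ in $B(0,\cos\theta)$. It satisfies Hypothesis \ref{hyp2} with the angle $\theta$ and $\rho=\frac12\sin\theta\cos\theta$, as one sees by pointing the cones at $e_1$.

In the first example, the particle is kept near the vertex by many small jumps.

\begin{proof}[Proof of the last assertion of Theorem \ref{t.main}]
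Let $\cos^2\theta=1/d$. Then $q(x)=dx_1^2-|x|^2$ is harmonic, positive in $\Gamma$ and zero on $\partial\Gamma$. Fix $\tau>0$ and put $\lambda=1/(4\tau)$. For $0<2r<R<\frac12\cos\theta$, let $\mu(z)=\chi(z)\delta_{re_1}$, where $\chi$ is continuous, has values in $[0,1]$, equals $1$ for $|z|\le R$ and vanishes for $|z|\ge2R$. The orbits of $T_\mu$ fall under both cases of Theorem \ref{t.main}. Put
\[
D=\Omega\cap B(0,R),\qquad v=\lambda(\lambda-A_\mu)^{-1}\one_D .
\]
Then $0\le v\le1$, $\|A_\mu v\|\le\lambda$ and $0\le T_\mu(t)v\le e^{\lambda t}v$. Outside $B(0,2R)$ the function $v$ is subharmonic and vanishes on $\partial\Omega$. Since $\log(2/|x|)$ is superharmonic, we get $v\le\log(2/|x|)/\log(1/R)$ on $\Omega$. Therefore
\begin{equation}\label{eq.small}
\int_0^\tau\!\!\int_\Omega|T_\mu(t)v|\le C\tau/\log(1/R).
\end{equation}

We claim that $\|v\|>\frac12$ if $r$ is small enough, depending on $R$. Otherwise $-\Delta v\ge\lambda/2$ in $D$. The function $w=c\,q\log(R/|x|)$ vanishes on $\partial D$, and $-\Delta w=c(d+2)q/|x|^2\le\lambda/2$ for small $c>0$. Let $H$ be harmonic in $D$, with continuous boundary values in $[0,1]$ which equal $1$ for $|x|=R$ and $0$ for $|x|\le3R/4$. By the boundary gradient estimate, $H\le C_Rq$ on $D\cap\{|x|=R/2\}$. By the maximum principle the same holds for $|x|\le R/2$.

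On $\partial D\cap\partial\Omega$ we have $v=v(re_1)$, and on the rest of $\partial D$ we have $H=1$. So the superharmonic function $v+H-w$ is at least $v(re_1)$ on $\partial D$, hence in $D$. At $re_1$ this gives $c\log(R/r)\le C_R$, which is false for small $r$.

Thus $\|T_\mu(\tau)v\|\ge\|v\|-\tau\|A_\mu v\|\ge\frac14$. Letting $R\to0$ in \eqref{eq.small}, we see that \eqref{eq.obs} cannot hold with constants independent of $\mu$.
\end{proof}

For Theorem \ref{t.mu}(b) we need a single return kernel. We will construct one with a sequence of eigenfunctions which concentrate extremely fast at the vertex. They are built from the following solutions of the Helmholtz equation.

\begin{lem}\label{l.helm}
Let $\theta<\frac\pi4$ and $\eps>0$. There are a real solution $v$ of $\Delta v+v=0$ on $\R^d$ and points $p^\pm\in\Gamma$ such that $\pm v(p^\pm)\ge1$, $|v|\le\eps$ on $\partial\Gamma$, and
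\begin{equation}\label{eq.decay}
\sup_{x\in\overline\Gamma}e^{N|x|^2}|v(x)|<\infty\quad\text{for every }N .
\end{equation}
\end{lem}

\begin{proof}
Choose $\varphi\in(\frac\pi4,\frac\pi2-\theta)$ and $p\in(1,2)$ with $p\varphi>\frac\pi2$. Put $Z_R=\{w\in\mathbb C:|w|>R,\ |\arg w|<\varphi\}$. For $x=(x_1,x')$ and $\sigma\in S^{d-2}$ write $z_\sigma=x_1+i\sigma\cdot x'$, and let
\[
E_w(x)=\int_{S^{d-2}}\exp\big(-\tfrac12(wz_\sigma-\overline{z_\sigma}/w)\big)\,d\sigma ,
\]
where $d\sigma$ is the uniform probability measure. Then $\Delta E_w+E_w=0$, and $E_w$ is holomorphic in $w$. For $x\in\overline\Gamma$ we have $|\arg z_\sigma|\le\theta$ and $|z_\sigma|\ge|x|\cos\theta$. Since $\varphi+\theta<\frac\pi2$, it follows that
\[
|E_w(x)|\le\exp\big(-c(|w|-|w|^{-1})|x|\big)\qquad(w\in\overline{Z_1},\ x\in\overline\Gamma).
\]
For $\gamma>0$ define
\[
v_\gamma(x)=\int_{\partial Z_1}E_w(x)e^{\gamma w^p}\,dw .
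\]
On the two rays of the contour we have $\operatorname{Re}w^p=-c|w|^p$ with $c>0$. As $p>1$, the function $v_\gamma$ solves the Helmholtz equation on $\R^d$. Moving the contour to $\partial Z_R$ gives $|v_\gamma(x)|\le C_\gamma R\exp(\gamma R^p-c(R-1)|x|)$ on $\overline\Gamma$. Taking $R$ to be a large multiple of $|x|$ and using $p<2$, we see that $v_\gamma$ satisfies \eqref{eq.decay}.

Let $m$ be a finite complex measure on $\overline\Gamma$ which annihilates every $v_\gamma$. The function $\Phi(w)=\int E_w\,dm$ is bounded and continuous on $\overline{Z_1}$ and holomorphic in $Z_1$, and $\int_{\partial Z_1}\Phi(w)e^{\gamma w^p}dw=0$ for all $\gamma>0$. Multiply by $e^{-\gamma\xi^p}$, where $\xi>1$, and integrate over $\gamma$. This gives
\[
\int_{\partial Z_1}\frac{\Phi(w)}{\xi^p-w^p}\,dw=0 ,
\]
the integrals being absolutely convergent because $p>1$. The only pole in $Z_1$ is $w=\xi$, so $\Phi(\xi)=0$ by the residue theorem. Hence $\Phi=0$ on $\overline{Z_1}$.

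Now consider
\[
V(x)=\frac1{2\varphi}\int_{-\varphi}^{\varphi}E_{e^{is}}(x)\,ds=\frac1{2\varphi}\int_{-\varphi}^\varphi\int_{S^{d-2}}e^{-i(x_1\sin s+\sigma\cdot x'\cos s)}\,d\sigma\,ds .
\]
This is the Fourier transform of a symmetric, absolutely continuous probability measure on $S^{d-1}$. So $V$ is real, $V(0)=1$, and $V$ vanishes at infinity. Its means over spheres centered at $0$ are given by a Bessel function which changes sign, so $V(x^-)<0$ for some $x^-$. Since $E_{e^{is}}(x-Le_1)=e^{iL\sin s}E_{e^{is}}(x)$, the measure $m$ annihilates $V(\cdot-Le_1)$ for every $L$. By the Hahn--Banach theorem, $V(\cdot-Le_1)$ is a uniform limit on $\overline\Gamma$ of linear combinations of the $v_\gamma$, hence also of their real parts.

For large $L$, the points $p^+=Le_1$ and $p^-=Le_1+x^-$ lie in $\Gamma$, and $V(\cdot-Le_1)$ is as small as we wish on $\partial\Gamma$. A good real approximation of $2|V(x^-)|^{-1}V(\cdot-Le_1)$ has all the required properties.
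\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mu}(b)]
For $j\ge1$ let $\eps_j=2^{-j-3}$, and take $v_j$ and $p_j^\pm$ from Lemma \ref{l.helm} with $\eps=\eps_j$. Put $u_j(x)=v_j(x/\delta_j)$ and $x_j^\pm=\delta_jp_j^\pm$. We choose $\delta_j\in(0,1]$ recursively, so small that $x_j^\pm\in\Omega$ and
\begin{enumerate}[(i)]
\item $|u_j|\le\eps_j$ on $\partial\Omega$;
\item $|u_j(x_i^\pm)|\le2\eps_j$ and $|u_i(x_j^\pm)|\le2\eps_i$ for all $i<j$;
\item $|u_j(x)|\le\exp(-j\delta_j^{-2})$ for all $x\in\Omega$ with $|x|\ge1/j$.
\end{enumerate}
This is possible by \eqref{eq.decay} and because $u_i$ is continuous with $|u_i(0)|\le\eps_i$.

For a real sequence $m\in\ell^1$, with positive and negative parts $m^\pm$, define a positive measure on $\Omega$ by
\[
\nu[m]=\sum_{j\ge1}\Big(\frac{m_j^+}{u_j(x_j^+)}\,\delta_{x_j^+}+\frac{m_j^-}{|u_j(x_j^-)|}\,\delta_{x_j^-}\Big).
\]
In total variation, $\nu[m]$ and $\nu[m']$ differ by at most $\|m-m'\|_{\ell^1}$. Write $\int u_i\,d\nu[m]=m_i+Q_i(m)$. The terms with $j=i$ contribute exactly $m_i$, so (ii) gives $|Q_i(m)-Q_i(m')|\le2\eps_i\|m-m'\|_{\ell^1}$. Hence $Q=(Q_i)$ is a contraction of $\ell^1$ with constant $\frac14$, and $Q(0)=0$.

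By (i), the map $z\mapsto(u_i(z))_i$ is continuous from $\partial\Omega$ to $\ell^1$, with norm at most $\frac18$. Banach's fixed point theorem provides a continuous solution $m(z)$ of $m+Q(m)=(u_i(z))_i$ with $\|m(z)\|_{\ell^1}\le1$. Then $\mu(z)=\nu[m(z)]$ is a return kernel, and every $u_j$ satisfies \eqref{eq.bc}. Consequently $T_\mu(t)u_j=\exp(-t\delta_j^{-2})u_j$.

Let $\tau>0$ and $0\notin\overline\omega$. For large $j$ we have, by (iii),
\[
\|T_\mu(\tau)u_j\|\ge\exp(-\tau\delta_j^{-2})\quad\text{and}\quad\int_0^\tau\!\!\int_\omega|T_\mu(t)u_j|\le\tau|\Omega|\exp(-j\delta_j^{-2}).
\]
The quotient of the two right-hand sides tends to infinity as $j\to\infty$.
\end{proof}

\begin{rem}
Corollary \ref{c.control} fails for this kernel as well, even if we allow all controls in $L^1((0,\tau)\times\omega)$. Indeed, testing \eqref{eq.null} with $u_j$ and using (iii) would show that $\exp((j-\tau)\delta_j^{-2})\int g\,u_j$ is bounded in $j$ for every $g\in L^1(\Omega)$. As $\|u_j\|\ge1$, this contradicts the uniform boundedness principle.
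\end{rem}

\end{document}
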